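\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{The error term in the geometric second main theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{second main theorem, truncation at level one, error term}
\subjclass[2020]{32H30}

\begin{document}

\begin{abstract}
We show that the term $o(T)$ in the second main theorem truncated at level $1$ cannot be replaced by any prescribed sublinear function of $T$. This holds for Zariski dense entire curves and every arrangement of at least $n+2$ hyperplanes in general position in $P^n(\C)$, $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Consider $q\ge n+2$ hyperplanes $H_i$ in general position in $P^n(\C)$, and an entire curve $f:\C\to P^n(\C)$ lying in no hyperplane. Write $T(f,r)$ for its characteristic function, and $N_i^{[k]}(f,r)$ for the counting function of its intersections with $H_i$, truncated at level $k$. According to Cartan \cite{Ca}, for $r$ outside a set of finite length,
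$$(q-n-1)T(f,r)\le\sum N_i^{[n]}(f,r)+O(\log T(f,r)+\log r).$$

Duval and Huynh \cite{DH} asked, in the plane, what remains of this inequality when multiplicities are ignored. In other words, one wants to bound the \emph{excess}
$$E(f,r)=(q-n-1)T(f,r)-\sum N_i^{[1]}(f,r).$$
They pointed out that a curve drawn on a conic may have an excess proportional to $T(f,r)$, so $f$ should be assumed Zariski dense. They then proved that $E(f,r)\le o(T(f,r))$, outside an exceptional set of radii, for the Zariski dense plane curves whose cluster set lies in an algebraic curve. Guo, Hou and Xie \cite[Corollary 1.4]{GHX} recently obtained this bound, outside a set of finite length, for all Zariski dense plane curves. For $n\ge3$ the same bound is a case of the fundamental conjecture of entire curves \cite[\S4.10]{NW}. We do not prove that conjecture here. We show that nothing stronger can be true.

Indeed there is a wide gap between $o(T)$ and the logarithmic error term of Nevanlinna and Cartan, which Lang \cite{La} proposed to study in its own right. The example given in \cite{GHX}, on $P^1\times P^1$, has an excess of size $\log r$. For abelian and semi-abelian varieties, where truncation at level $1$ is due to Yamanoi \cite{Ya} and to Noguchi, Winkelmann and Yamanoi \cite{NWY}, it is noted in \cite{NWY} that a logarithmic error term is impossible. This leaves room for a bound such as $T^{1-\delta}$, or at least $T/\log\log T$. It turns out that there is none.

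\medskip
Throughout, $\psi:[0,+\infty)\to[0,+\infty)$ is an arbitrary non decreasing function with $\psi(t)=o(t)$. In the plane our result and that of \cite{GHX} combine as follows.

\begin{corollary}
Given $q\ge4$ lines in general position in $P^2(\C)$, there is a Zariski dense entire curve $f$ such that, outside a set of finite length,
$$\psi(T(f,r))\le (q-3)T(f,r)-\sum N_i^{[1]}(f,r)\le o(T(f,r)).$$
\end{corollary}

So the error term of \cite{GHX} is optimal for every such arrangement. Passing from level $2$ to level $1$ preserves the main term of Cartan's theorem but leaves no rate at all.

The lower bound holds in every dimension. From dimension $4$ on, it even holds at all large radii for curves of order one, so that no enlargement of the exceptional set can restore a rate.

\begin{theorem}
Let $n\ge2$, and fix $q\ge n+2$ hyperplanes in general position in $P^n(\C)$. Consider the inequality
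\begin{equation}\label{main}
E(f,r)\ge\psi(T(f,r)).
\end{equation}
Each of the following properties is satisfied by some Zariski dense entire curve $f:\C\to P^n(\C)$.
\begin{enumerate}
\item[a)] \eqref{main} holds for all $r$ outside a set of finite length.
\item[b)] $T(f,r)\asymp r$, and \eqref{main} holds on a set of upper logarithmic density $1$.
\item[c)] (For $n\ge4$.) $T(f,r)\asymp r$, and \eqref{main} holds for all large $r$.
\end{enumerate}
\end{theorem}

We do not know whether c) extends to $n=2$ or $3$.

The curves are explicit. Put $x(z)=e^{2\pi iz}$. A factorization $1-x=uv$ into entire functions gives the identity
$$(u+v)^2-(u-v)^2+4x-4=0,$$
hence a plane curve which omits two lines and meets two others only with even multiplicities. Its excess is bounded below by its proximity to the line $u=v$. The trivial factorization $u=1$ gives the conic of \cite{DH}. We move very sparse arithmetic progressions of zeros from $v$ to $u$, in such a way that $u$ stays exponentially close to $1$ on huge half-discs. Finitely many moves yield algebraic curves whose excess is a small positive multiple of $T$. Infinitely many yield a Zariski dense curve which imitates each of them for as long as we please. This is a construction of Liouville type. Sparse infinite products were used in a similar spirit by Huynh and Xie \cite{HX} to produce many Ahlfors currents from one entire curve.

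\section{Proof of the theorem}

Denote by $\mean{h}_r$ the mean value of $h$ on the circle $|z|=r$, by $\|\cdot\|$ the maximum norm, and put $y^+(z)=\max(\im z,0)$. We use Jensen's formula in two forms. If the homogeneous coordinates $F$ of $f$ are entire without common zero, then $T(f,r)=\mean{\log\|F\|}_r+O(1)$. If $h\not\equiv0$ is entire, the counting function of its zeros is $\mean{\log|h|}_r+O(1)$. The implied constants may depend on the functions involved. They never depend on the radius $r\ge1$, nor on the index $k$ used below.

\medskip\noindent
{\bf Reduction to low dimension.} Up to a projective transformation, $m+2$ hyperplanes in general position in $P^m(\C)$ are the coordinate hyperplanes of $\{X_1+\dots+X_{m+2}=0\}\subset P^{m+1}(\C)$. Call this arrangement \emph{standard}. An entire curve is then given by $m+2$ entire functions $F_i$ with sum $0$ and no common zero. It is Zariski dense exactly when the field $\C(f)$ generated by their ratios has transcendence degree $m$.

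\begin{lemma}\label{red}
Let $f$ be a Zariski dense entire curve in $P^m(\C)$ whose coordinate $F_{m+2}$ has no zero. Let $n\ge m$, and take $q\ge n+2$ hyperplanes in general position in $P^n(\C)$. Then there is a Zariski dense entire curve $f'$ in $P^n(\C)$ with
$$T(f',r)=T(f,r)+O(\sqrt r),\qquad E(f',r)\ge E(f,r)-O(\sqrt r),$$
where $E(f,r)$ refers to the standard arrangement.
\end{lemma}

\begin{proof}
By the first main theorem $N_i^{[1]}\le T+O(1)$, so adding a hyperplane lowers the excess by at most a constant. We may therefore assume that the arrangement in $P^n(\C)$ is standard.

Take an infinite set of real numbers $\mu$ which are linearly independent over $\mathbf Q$. The exponentials $e^{i\mu s}$ are algebraically independent, hence so are the entire functions $\cos(\mu\sqrt z)$. Since $\C(f)$ has finite transcendence degree, we can pick $p_1,\dots,p_{n-m}$ among the latter which are algebraically independent over $\C(f)$. Put $p_0=1-\sum_{j\ge1}p_j$, and define $F'$ by replacing $F_{m+2}$ with the functions $p_0F_{m+2},\dots,p_{n-m}F_{m+2}$.

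The corresponding curve $f'$ is Zariski dense, because $\C(f')$ contains $\C(f)$ and the $p_j$. On $|z|=r$ we have $|p_j|\le e^{O(\sqrt r)}$ and $\sum p_j=1$. Hence $\log\|F'\|=\log\|F\|+O(\sqrt r)$, and the new zeros, which are those of the $p_j$, have counting function $O(\sqrt r)$.
\end{proof}

\noindent
{\bf Factorizations of $1-x$.} Our building block is
$$\varphi(\zeta)=1-w+w^2=(1-e^{i\pi/3}w)(1-e^{-i\pi/3}w),\qquad w=e^{i\pi\zeta/3}.$$
It has period $6$ and equals $1$ at the origin. Its zeros are simple and form the set $\pm1+6\Z$. From $\varphi-1=w(w-1)$ we get $|\varphi(\zeta)|\le e^{3|\zeta|}$ on $\C$, and
\begin{equation}\label{phi}
|\varphi(\zeta)-1|\le2\min(|\zeta|,e^{-\im\zeta})\qquad\text{if }\im\zeta\ge0.
\end{equation}

Let $1\le N_1<N_2<\cdots$ be powers of $2$ with $N_{k+1}/N_k\to\infty$, and let $J$ be an infinite set of indices. Put
$$u(z)=\prod_{j\in J}\varphi(z/N_j),\qquad v=\frac{1-x}{u},\qquad M=\max(1,|u|,|v|).$$

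\begin{lemma}\label{fact}
These functions have the following properties.
\begin{enumerate}
\item[i)] $u$ and $v$ are entire, and $\log M(z)=O(1+|z|)$.
\item[ii)] Let $k\ge1$ and $R>0$. Suppose that $N_j\ge Re^R$ for all $j\in J$ with $j>k$. Then, on $|z|\le R$,
$$\log\frac{M}{|u-v|}\ge\frac{y^+}{N_k}-8k.$$
\item[iii)] $\int_0^\pi\log M(re^{i\theta})\,d\theta=O(\log(2+r))$ for $r>0$.
\item[iv)] $z$, $x$ and $u$ are algebraically independent over $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The product converges locally uniformly, and $\log|u(z)|\le3|z|\sum1/N_j\le6|z|$. The zeros of the $j$-th factor are odd multiples of $N_j$, so different factors have no common zero. Thus the zeros of $u$ are simple and lie in $\Z$, and $v$ is entire. Being an entire quotient of two functions of exponential type, $v$ is of exponential type.

ii) The left hand side is always at least $-\log2$, so we may assume $y=\im z\ge0$. Put $\delta=e^{-y/N_k}$, and note that $e^{-R}\le\delta\le1$. The $N_j$ are distinct powers of $2$, so the sum of the $1/N_j$ over $j\in J$, $j>k$, is at most $2/(Re^R)$. By \eqref{phi},
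$$\sum_{j\in J}|\varphi(z/N_j)-1|\le2k\delta+4e^{-R}\le6k\delta.$$
Hence $|u-1|\le e^{6k\delta}-1\le e^{6k}\delta$. Now $uv=1-x$ gives
$$u-v=(u-1)(1+v)+x.$$
As $|x|\le\delta$, we get $|u-v|\le3e^{6k}\delta M\le e^{8k}\delta M$.

iii) On the upper half-plane $|v|\le2/|u|$, so
$$\log M(z)\le\log2+\sum_{j\in J}\big|\log|\varphi(z/N_j)|\big|.$$
Let $z=re^{i\theta}$ with $0<\theta<\pi$. If $N_j\ge4r$, the $j$-th term is at most $4r/N_j$ by \eqref{phi}, and these terms add up to at most $2$. If $N_j<4r$, then $\im(z/N_j)\ge\frac14\sin\theta$, and the factored form of $\varphi$ gives
$$\big(1-e^{-\frac14\sin\theta}\big)^2\le|\varphi(z/N_j)|\le3.$$
The $j$-th term is then bounded by a fixed integrable function of $\theta$. There are $O(\log(2+r))$ such indices.

iv) Fix $\xi>0$. For $k\in J$, $k\ge2$, let $m_k$ be the largest multiple of $6N_{k-1}$ not exceeding $\xi N_k$. We have $\varphi(m_k/N_j)=1$ for $j<k$. As $k\to\infty$, we have $m_k/N_k\to\xi$, and the product of the factors with $j>k$ tends to $1$ by \eqref{phi}. Therefore
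$$m_k\to\infty,\qquad x(m_k)=1,\qquad u(m_k)\to\varphi(\xi).$$
Suppose that $P(z,x,u)\equiv0$ for a non zero polynomial $P(Z,X,U)$. After dividing by a power of $X-1$ we may assume $P(Z,1,U)\ne0$. Let $L(U)Z^d$ be the leading term of $P(Z,1,U)$ with respect to $Z$. Divide the relation $P(m_k,1,u(m_k))=0$ by $m_k^d$ and pass to the limit. We obtain $L(\varphi(\xi))=0$ for every $\xi>0$. So $L=0$, a contradiction.
\end{proof}

To such a factorization we attach the triple
$$G=\big((u+v)^2,\,-(u-v)^2,\,4x\big).$$
Its components add up to $4$. Since $\max(|u|,|v|)\le\max|u\pm v|\le2M$ and $x=1-uv$, we have
\begin{equation}\label{norm}
M^2\le\|G\|\le8M^2.
\end{equation}
Note also that $u$ is algebraic over the field generated by the components of $G$, because $u+v=u+(1-x)/u$.

\medskip\noindent
{\bf Choice of the scales.} In each of the three constructions the numbers $N_k$ are chosen inductively, starting from $N_1=1$. Once $N_k$ is known, we use $\psi(t)=o(t)$ to fix $t_k\ge t_{k-1}+1$ (with $t_0=0$) such that
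\begin{equation}\label{tk}
\frac{t}{10N_k}\ge\psi(kt)+k\sqrt t+8k\qquad\text{for all }t\ge t_k.
\end{equation}
We then specify a radius $R_k$, in a way which depends on the construction. Finally we take for $N_{k+1}$ a power of $2$ with
\begin{equation}\label{Nk}
N_{k+1}\ge\max\big(R_ke^{R_k},\,(k+1)N_k\big).
\end{equation}

Each construction will produce a curve $f$ as in Lemma \ref{red}, with $m=2$ or $4$, and intervals $I_k$ with the following property. For every $k$ and every $r\in I_k$ there is $t\ge\max(r,t_k)$ such that
\begin{equation}\label{goal}
T(f,r)=O(t),\qquad E(f,r)\ge\frac{t}{10N_k}-8k-O(\sqrt r).
\end{equation}
The curve $f'$ given by Lemma \ref{red} then satisfies \eqref{goal} too. As soon as $k$ exceeds the implied constants, \eqref{tk} yields
$$E(f',r)\ge\psi(kt)\ge\psi(T(f',r))\qquad\text{for }r\in I_k.$$
So it remains to establish \eqref{goal} on intervals whose union is large enough.

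\medskip\noindent
{\bf Plane curves.} Let $J$ consist of all the indices, and let $g$ be a non constant entire function. Consider the curve $f$ in $P^2(\C)$ with coordinates $(-4,G\circ g)$. It is Zariski dense, as $x\circ g$ and $u\circ g$ are algebraically independent by Lemma \ref{fact} iv). By \eqref{norm},
$$T(f,r)=2\mean{\log M\circ g}_r+O(1).$$
Two of the coordinates have no zero and the other two are squares up to sign. Hence
$$\sum N_i^{[1]}(f,r)\le\mean{\log|u+v|\circ g}_r+\mean{\log|u-v|\circ g}_r+O(1).$$
We subtract, and use $|u+v|\le2M$, Lemma \ref{fact} ii) and \eqref{Nk}. This gives
\begin{equation}\label{plane}
E(f,r)\ge\frac{\mean{y^+\circ g}_r}{N_k}-8k-O(1)\qquad\text{whenever }\max_{|z|=r}|g|\le R_k.
\end{equation}

To prove b), take $g(z)=z$, $R_k=e^{t_k}$ and $I_k=[t_k,R_k]$. We have $T(f,r)=O(r)$ by Lemma \ref{fact} i), and $T(f,r)\ge\mean{\log^+|x|}_r-O(1)=2r-O(1)$. Since $\mean{y^+}_r=r/\pi$, \eqref{plane} gives \eqref{goal} with $t=r$. The union of the $I_k$ for $k$ large has upper logarithmic density $1$.

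To prove a), we choose a parametrization which crosses the gaps between the good scales very quickly, namely
$$g(z)=\sum_{k\ge1}(z/k)^{d_k}.$$
The integer $d_k>d_{k-1}$ (with $d_0=0$) is chosen after $t_k$, so large that
$$\Big(1-\frac{2^{-k}}k\Big)^{d_k}\le2^{-k},\qquad
\Big(1+\frac{2^{-k}}k\Big)^{d_k}\ge t_k+k+1+10\Big(1+\sum_{j<k}(k+1)^{d_j}\Big).$$
We then put $R_k=2(1+1/k)^{d_k}$ and $I_k=[k+2^{-k},\,k+1-2^{-k-1}]$. The function $g$ is entire, and the complement of $\bigcup I_k$ in $[1,+\infty)$ has finite length.

Let $|z|=r\in I_k$ and $t=(r/k)^{d_k}$. By the first condition, the terms of $g$ of index $j>k$ have total modulus at most $1$. By the second, $t\ge\max(r,t_k)$ and
$$|g(z)-(z/k)^{d_k}|\le t/10.$$
It follows that $|g|\le2t\le R_k$ on this circle, and that $\mean{y^+\circ g}_r\ge t/\pi-t/10\ge t/10$. So \eqref{goal} follows from Lemma \ref{fact} i) and \eqref{plane}. This proves a), and with \cite{GHX} the corollary.

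\medskip\noindent
{\bf Two factorizations in turn.} For c) we join two plane curves, each of which has a large excess while the other one passes from one scale to the next. Take $R_k=t_k$ and $I_k=[t_k,t_{k+1}]$. These intervals cover a half-line. Denote by $u_0,v_0,M_0,G_0$ the objects attached to the set of even indices, and by $u_1,v_1,M_1,G_1$ those attached to the set of odd indices.

We first find $\lambda\in(-1,-\frac12)$ such that
\begin{equation}\label{ind}
x(z),\ u_0(z),\ x(\lambda z),\ u_1(\lambda z)\quad\text{are algebraically independent.}
\end{equation}
Fix a degree $d$. Let $\alpha_i$ be the monomials of degree at most $d$ in $x,u_0$. The monomials of degree at most $d$ in $x,u_1$ are linearly independent by Lemma \ref{fact} iv). Choose a basis $\beta_j$ of their span of the form $\beta_j(z)=z^{n_j}+O(z^{n_j+1})$, with distinct exponents $n_j$. The functions
$$\alpha_i(z)\,\lambda^{-n_j}\beta_j(\lambda z)$$
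are entire in $(\lambda,z)$. At $\lambda=0$ they become $\alpha_i(z)z^{n_j}$, and these are linearly independent by Lemma \ref{fact} iv) again. So their Wronskian with respect to $z$ is non zero at some point $(0,z_0)$. It is then non zero at $(\lambda,z_0)$ for $\lambda$ outside a discrete set. Any $\lambda\in(-1,-\frac12)$ which avoids these sets for all $d$ satisfies \eqref{ind}.

Now consider the six functions
$$F(z)=\big(G_0(z),\,-G_1(\lambda z)\big).$$
Their sum is $4-4=0$ and the last one has no zero, so they define a curve $f$ in $P^4(\C)$. As the first three add up to a non zero constant, each of the six belongs to $\C(f)$. By \eqref{ind}, $f$ is Zariski dense. As before, $T(f,r)\asymp r$.

The key fact is that the two triples are large on opposite half-planes, so that their characteristic functions add up. Put $h_0(z)=\log M_0(z)$ and $h_1(z)=\log M_1(\lambda z)$. By \eqref{norm},
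$$T(f,r)=2\mean{h_0}_r+2\mean{h_1}_r-2\mean{\min(h_0,h_1)}_r+O(1).$$
Bound the minimum by $h_0$ on the upper half-circle and by $h_1$ on the lower one. Since $\lambda<0$, Lemma \ref{fact} iii) shows that its mean is $O(\log(2+r))$. Counting zeros as in the plane, we obtain
$$E(f,r)\ge\mean{\log\frac{M_0}{|u_0-v_0|}}_{r}+\mean{\log\frac{M_1}{|u_1-v_1|}}_{|\lambda|r}-O(\log(2+r)).$$
Both means are at least $-\log2$. Let $r\in I_k$. An index $j>k$ of the same parity as $k$ satisfies $j\ge k+2$, so $N_j\ge t_{k+1}e^{t_{k+1}}$ by \eqref{Nk}. Hence Lemma \ref{fact} ii) applies, with $R=t_{k+1}$, to the factorization whose indices have the parity of $k$. The corresponding mean is at least
$$\frac{|\lambda|r}{\pi N_k}-8k\ge\frac r{10N_k}-8k.$$
This gives \eqref{goal} with $t=r$, and completes the proof of the theorem.

\medskip\noindent
{\bf A remark on multiplicities.} Once a conic is allowed among the targets, the same factorization works without any truncation, in the setting of Griffiths' conjecture \cite{Gr}. Let $D$ be the quartic
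$$X_0(X_1-X_2)(X_1X_2-X_0^2)=0,$$
which has simple normal crossings. With $u,v,g$ as in a), the Zariski dense curve $f=[1:u\circ g:v\circ g]$ omits the line $X_0=0$ and the conic. If $N_D$ denotes its counting function with full multiplicities, then
$$T(f,r)-N_D(f,r)=\mean{\log\frac M{|u-v|}\circ g}_r+O(1).$$
By the estimates used for a), this is at least $\psi(T(f,r))$ outside a set of finite length.

\end{document}
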